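\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\Gamma}
\newcommand{\Y}{\mathcal Y}
\newcommand{\DMRD}{\mathsf{DMRD}}
\newcommand{\MT}{\mathsf{MT}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}{Theorem}

\title{The double shuffle torsor at roots of unity\\ by a residue computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e.} {\small Nous red\'emontrons le th\'eor\`eme de Racinet
sur le torseur des doubles m\'elanges aux racines de l'unit\'e. La preuve se passe
d'alg\`ebres de Lie et repose sur le calcul d'un r\'esidu.}

\medskip
\noindent{\bf Abstract.} {\small Racinet proved that the solutions of the double
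shuffle, regularisation and distribution relations at roots of unity form a trivial
torsor over the affine line. We give a short, self-contained proof, for every order
of the roots and every coefficient ring containing $\Q$. It uses no tangent Lie
algebra. The main step is to take the residue of the identity $\Delta_*T=T\otimes T$
for one explicit series $T$.}

\section{Abridged version}

The values at $N$-th roots of unity of the multiple polylogarithms
\[
\sum_{m_1>\dots>m_r>0}\frac{z_1^{m_1}\cdots z_r^{m_r}}{m_1^{n_1}\cdots m_r^{n_r}}
\]
satisfy a system of algebraic relations over $\Q$, called DMRD. The main theorem of
Racinet's note \cite{R1}, proved in detail in \cite{R2}, says that the scheme of all
solutions is fibred over $\mathbb A^1$, that the fibre over $0$ is a group for the
Ihara law $\circledast$, and that every fibre is a trivial torsor under this group.
The model is Drinfeld's theorem on associators \cite{Dr}. The difficulty is that
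$\circledast$ has no evident compatibility with the coproduct $\Delta_*$ which
encodes the second shuffle relation.

The proofs known to us are infinitesimal. Racinet establishes a parity property of
the tangent space, shows by a long computation that tangent vectors act by
coderivations of $\Delta_*$, exponentiates, and gets transitivity by successive
approximation. For $N=1$, Furusho \cite[Appendix A]{Fu} streamlined the coderivation
computation, and Salerno and Schneps \cite{SS} derived the closure of the tangent
space under the Ihara bracket from \'Ecalle's mould theory.

We work with the solutions themselves. To a solution $\Phi$ we attach a product
$T=F\,\Y\,\overline F$ of three $\Delta_*$-group-like series, whose coefficients are
Laurent series in a variable $u$. The polar part of $T$ records the Ihara action of
$\Phi$, and its residue is a series in a single primitive letter. The residue of
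$\Delta_*T=T\otimes T$ therefore gives the regular part of $T$ in terms of its polar
part (Section~\ref{s:res}). It follows that, once the action of $\Phi$ is undone, $T$
depends only on its terms of length one. By a recursion of Euler's type, these depend
only on the image of $\Phi$ in $\mathbb A^1$ (Section~\ref{s:one}). So all the points
of a fibre pull $\Delta_*$ back to the same coproduct. The group property, the
stability of the fibres and transitivity follow together (Section~\ref{s:trans}).
Section~\ref{s:rat} shows that the fibres are not empty.

Sections~\ref{s:conv} to \ref{s:main} set up the statement. We use only standard
facts on free Lie algebras and iterated integrals, and no result of \cite{R1,R2}.

\section{Credits}

The group-like series $\Y$, and the use of the antipode and of invariance under
translation of $x_0$, go back to Racinet \cite{R2}. The crossed product notation is
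Yaddaden's \cite{Y1}. The description of the special fibre as the stabiliser of
$\Delta_*$ is due to Enriquez and Furusho \cite{EF1}, and pull-backs of $\Delta_*$
by solutions are studied in \cite{EF2,Y2}. These works take Racinet's result as an
input.

For the actual polyzetas, $T$ is the generating series of Bouillot's multitangent
functions. Its definition is his trifactorisation, and Proposition~\ref{p:red} is
his reduction to monotangents \cite{Bo} (see \cite{Ka} for level $N$). The closest
earlier work is by Kawamura and Maesaka \cite{KM}. For $N=1$ they treat the reduction
as a formal relation, and identify it with an inertia condition known to follow from
the double shuffle relations; see also \cite{An,Re}. What we have not found elsewhere
is the proof of the reduction by a residue, and the deduction of the torsor theorem
from it. Proposition~\ref{p:L} is classical \cite{R2,IKZ}. Section~\ref{s:rat} is a
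Galois descent version of the argument by which Drinfeld and Racinet pass from a
complex point to a rational one.

\section{Conventions, notation}\label{s:conv}

Throughout, $\kk$ is a commutative ring containing $\Q$, the group $\G\subset\C^*$ has
order $N$, and $\xi=e^{2\pi i/N}$. Tensor products are completed and maps are
continuous. We write $(\Phi|w)$ for the coefficient of a word $w$ in a series $\Phi$.

Let $A$ be the algebra of non-commutative series over $\kk$ in the letters $x_0$ and
$x_\sigma$ $(\sigma\in\G)$. For $\gamma\in\G$, let $t_\gamma$ be the automorphism of
$A$ that fixes $x_0$ and sends $x_\sigma$ to $x_{\gamma\sigma}$. Let $V=A\rtimes\G$ be
the crossed product, in which $\gamma a\gamma^{-1}=t_\gamma(a)$. Put $x=x_0$ and
$y=x_1$. Then $x$ commutes with $\G$, and $x_\sigma=\sigma y\sigma^{-1}$.

Let $B$ be the commutative monoid $\{x^n\sigma: n\ge0,\ \sigma\in\G\}$. The monomials
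$b_0yb_1\cdots yb_r$ with $b_i\in B$ form a topological basis of $V$, so $V$ is the
completed free product of $\kk[B]$ and $\kk[y]$. The \emph{weight} is the degree in
$x$ and $y$, and the \emph{length} is the degree in $y$.

The subalgebra $W=\kk\oplus Vy$ is the algebra of series in the letters $by$
$(b\in B)$, also written $y_{n,\sigma}=x^{n-1}\sigma y$. Each $v\in V$ is uniquely a
sum $\sum_{b\in B}v_b\,b$ with $v_b\in W$. Put $\pr(v)=\sum_{\sigma\in\G}v_\sigma$.
This map is left $W$-linear, and $\pr(vx)=0$, $\pr(v\sigma)=\pr(v)$. We have
\[
\pr(x_0^{n_1-1}x_{\sigma_1}\cdots x_0^{n_r-1}x_{\sigma_r})
=y_{n_1,\sigma_1}\,y_{n_2,\sigma_2/\sigma_1}\cdots y_{n_r,\sigma_r/\sigma_{r-1}},
\]
so on $A$ it is the map $\mathbf{qs}\,\pi_Y$ of \cite{R1}.

Let $\Delta$ be the coproduct of $A$ for which the letters are primitive. Let
$\Delta_*:W\to W\otimes W$ be the algebra morphism given by
\[
\Delta_*y_{n,\nu}=y_{n,\nu}\otimes1+1\otimes y_{n,\nu}
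+\sum_{0<j<n}\ \sum_{\alpha\beta=\nu}y_{j,\alpha}\otimes y_{n-j,\beta}.
\]
Equivalently, for every polynomial $p$,
\begin{equation}\label{e:div}
\Delta_*(p(x)\nu y)=p(x)\nu y\otimes1+1\otimes p(x)\nu y
+\frac{p(x\otimes1)-p(1\otimes x)}{x\otimes1-1\otimes x}
\sum_{\alpha\beta=\nu}\alpha y\otimes\beta y .
\end{equation}
A series is \emph{group-like} if its constant term is $1$ and its coproduct is its
tensor square. For a scalar $z$ and a character $\chi$ of $\G$ with values in the
scalars, the definition of $\Delta_*$ shows that
\begin{equation}\label{e:gl}
1+\sum_{n\ge1,\ \sigma\in\G}z^n\chi(\sigma)\,y_{n,\sigma}\quad\text{is group-like.}
\end{equation}

\section{Shuffle, regularisation and distribution relations}

For $\Phi\in A$, put
\begin{gather*}
c_{n,\sigma}=(\Phi|x_0^{n-1}x_\sigma),\qquad
e_{n,\sigma}=c_{n,\sigma}+(-1)^nc_{n,\sigma^{-1}},\\
C_\Phi(y)=\exp\Big(\sum_{n\ge2}\frac{(-1)^{n-1}}n\,c_{n,1}\,y^n\Big),\qquad
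\Phi_*=C_\Phi(y)\pr(\Phi).
\end{gather*}
For a subgroup $\G'\subset\G$ of index $d$, define two substitutions with values in
the series attached to $\G'$. The first, $p^1$, kills the $x_\sigma$ with
$\sigma\in\G\setminus\G'$ and fixes the other letters. The second, $p^2$, sends $x_0$
to $d\,x_0$ and $x_\sigma$ to $x_{\sigma^d}$. The relations DMRD are the following.
\begin{itemize}
\item[(R1)] $\Phi$ is group-like for $\Delta$, and $(\Phi|x_0)=(\Phi|x_1)=0$.
\item[(R2)] $\Phi_*$ is group-like for $\Delta_*$.
\item[(R3)] $p^2(\Phi)=\exp\big(\sum_{\sigma^d=1}c_{1,\sigma}\,x_1\big)\,p^1(\Phi)$
for every $\G'$.
\item[(R4)] If $N\ge3$, then $(N-2)\,e_{1,\xi^j}=(N-2j)\,e_{1,\xi}$ for $0<j<N$.
\end{itemize}
The next proposition is the reason for these relations. It is used only in
Section~\ref{s:rat}, and we recall a proof for completeness.

\begin{prop}\label{p:L}
Over $\C$, the relations {\rm(R1)--(R4)} have a solution $\mathcal L$ with
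$c_{n,\sigma}=\sum_{m>0}\sigma^m/m^n$ for $(n,\sigma)\ne(1,1)$.
\end{prop}

\begin{proof}
Let $I(t)$ be the solution on $(0,1)$ of
$I'=\big(x_0/t+\sum_\sigma\sigma x_\sigma/(1-\sigma t)\big)I$ with
$I(t)t^{-x_0}\to1$ at $0$. Let $\mathcal L=\lim_{t\to1}(1-t)^{y}I(t)$ be the
regularised series of iterated integrals. It satisfies (R1), because the equation
has primitive coefficients, and its $c_{n,\sigma}$ are as stated. So
$e_{1,\xi^j}=i\pi(1-2j/N)$, which gives (R4). The series $(p^2I)(t)$ and
$(p^1I)(t^d)$ solve the same equation with the same behaviour at $0$. Hence
$p^2\mathcal L=d^{-x_1}p^1\mathcal L$. This is (R3), since
$\prod_{\sigma^d=1,\,\sigma\neq1}(1-\sigma)=d$.

For (R2), put $Y_m=1+\sum\sigma^mm^{-n}y_{n,\sigma}$ and $H_m=Y_m\cdots Y_1$, which
are group-like by \eqref{e:gl}. Put also $P_m=\prod_{j\le m}(1+y/j)$. Termwise
integration and the binomial formula give
\[
\pr I(t)=(1-t)\sum_{m\ge0}H_mt^m,\qquad (1-t)^{-y}=(1-t)\sum_{m\ge0}P_mt^m .
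\]
The estimates below hold for each coefficient and each $\varepsilon>0$. We have
$P_m^{\pm1}=O(m^\varepsilon)$, so $Z_m=P_m^{-1}H_m$ satisfies
\[
Z_mZ_{m-1}^{-1}=1+\frac1m\sum_{\sigma\ne1}\sigma^mP_m^{-1}y_{1,\sigma}P_{m-1}
+O(m^{\varepsilon-2}).
\]
For $\sigma\neq1$, the $\sigma^m$ sum to zero over a period. Hence
$Z_{m+N}Z_m^{-1}=1+O(m^{\varepsilon-2})$, and $Z_m=Z+O(m^{\varepsilon-1})$ for some
$Z$. Then $H_m=P_mZ+O(m^{-1/2})$ and $\pr I(t)=(1-t)^{-y}Z+O((1-t)^{1/2})$, so
$Z=\pr\mathcal L$. Finally, the group-like series $\exp(-y\sum_{j\le m}1/j)\,P_mZ_m$
tend to $C_{\mathcal L}(y)Z=\mathcal L_*$.
\end{proof}

\section{Formal objects}

\begin{defi}
Let $\DMRD(\kk)$ be the set of $\Phi\in A$ that satisfy {\rm(R1)--(R4)}. Put
\[
\lambda(\Phi)=c_{2,1}\ \text{ if }N\le2,\qquad
\lambda(\Phi)=e_{1,\xi}\ \text{ if }N\ge3 .
\]
For $\ell\in\kk$, let $\DMRD_\ell(\kk)$ be the subset where $\lambda=\ell$.
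\end{defi}

The relations are polynomial equations over $\Q$ in the coefficients of $\Phi$. So
$\DMRD$ is an affine $\Q$-scheme and $\lambda$ is a morphism to $\mathbb A^1$. These
are the scheme $\DMRD(\G)$ and the morphism of \cite{R1}, where for $N\ge3$ the latter
is only fixed up to a non-zero rational factor. Note that $\lambda(\mathcal L)\neq0$.

\section{The group $\MT$ and its action on $W$}\label{s:MT}

The group $\MT(\kk)$ consists of the series of $A$ with constant term $1$. Its law is
$g\circledast g'=g\,\kappa_g(g')$, where $\kappa_g$ is the automorphism of $A$ that
fixes $x_0$ and sends $x_\sigma$ to $t_\sigma(g)^{-1}x_\sigma t_\sigma(g)$.

Let $a_g$ be the automorphism of $V$ defined by
\[
a_g(b)=gbg^{-1}\quad(b\in B),\qquad a_g(y)=y .
\]
It preserves $W$, and it agrees with $g\kappa_g(\cdot)g^{-1}$ on $A$. So the formula
$g\circledast v=a_g(v)g$ extends the law to all $v\in V$. On generators one sees that
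$a_{g\circledast g'}=a_ga_{g'}$, so this is an action of $\MT(\kk)$ on $V$. It commutes
with right multiplication by $B$. It therefore descends to $W$:
\begin{equation}\label{e:desc}
\pr(g\circledast v)=a_g(\pr v)\pr(g).
\end{equation}
A series $c\in\MT(\kk)$ in the letter $y$ alone is central, with
$c\circledast g=g\circledast c=cg$.

\begin{prop}\label{p:D}
The series that satisfy {\rm(R1)}, {\rm(R3)} and {\rm(R4)} form a subgroup
$\mathcal D(\kk)$ of $\MT(\kk)$. On it, the $c_{n,\sigma}$ and $\lambda$ are additive.
\end{prop}

\begin{proof}
If $\Phi$ is group-like, $\kappa_\Phi$ sends the letters to primitive elements, so it
commutes with $\Delta$. Hence the group-like series form a subgroup. Coefficients of
weight one are additive, so (R1) and (R4) define subgroups. Under (R1), the part of
$\Phi$ of length zero is $1$, and $\kappa_\Phi$ is the identity modulo length $2$. So
the parts of length one add. Finally, $p^i\kappa_g=\kappa_{p^i(g)}p^i$ on letters, so
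$p^1$ and $p^2$ are homomorphisms for $\circledast$. The exponential in (R3) is
central and multiplicative in $\Phi$. Thus (R3) says that two homomorphisms agree at
$\Phi$.
\end{proof}

It follows that $\Phi\mapsto g=C_\Phi(y)\Phi$ is a homomorphism from $\mathcal D(\kk)$
to $\MT(\kk)$, and $\pr(g)=\Phi_*$. Let $\theta_\Phi$ be the restriction of $a_g$ to
$W$. By \eqref{e:desc},
\begin{equation}\label{e:rho}
\rho_\Phi(w)=\theta_\Phi(w)\,\Phi_*
\end{equation}
defines a linear action of $\mathcal D(\kk)$ on $W$, with $\rho_\Phi(1)=\Phi_*$. The
automorphism $\theta_\Phi$ fixes $y$. The terms of $\theta_\Phi(by)-by$ have length at
least $2$, and weight greater than that of $by$.

\section{Statement of the main result}\label{s:main}

\begin{theo}[Racinet]\label{t:main}
Let $\G$ be a finite subgroup of $\C^*$ and $\kk$ a commutative ring containing $\Q$.
\begin{itemize}
\item[\rm(i)] The map $\lambda:\DMRD(\kk)\to\kk$ is onto.
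\item[\rm(ii)] The fibre $\DMRD_0$ is a closed subgroup scheme of $\MT$.
\item[\rm(iii)] For each $\ell\in\kk$, left multiplication for $\circledast$ defines a
free and transitive action of $\DMRD_0(\kk)$ on $\DMRD_\ell(\kk)$.
\end{itemize}
\end{theo}

\section{The series $T$ and its residue}\label{s:res}

In this section and the next, fix $\Phi\in\DMRD(\kk)$. Put $g=C_\Phi(y)\Phi$,
$\theta=\theta_\Phi$, and
\begin{equation}\label{e:E}
E(y)=C_\Phi(y)C_\Phi(-y)=\exp\Big(-\sum_{n\ge2}e_{n,1}\frac{y^n}n\Big),\qquad
D(y)=\frac{d}{dy}\big(yE(y)\big).
\end{equation}
Both series are even.

We enlarge the scalars to $R=\kk[\G][[u]]$ and $K=R[u^{-1}]$. Series with coefficients
in these rings form algebras $V_R$, $W_R$, $W_K$. An element $\sigma\in\G$ is written
$[\sigma]$ when it is used as a scalar, and for $b=x^n\sigma$ we put
$[b]=u^n[\sigma]$. Let $\res:K\to\kk$ be the coefficient of $u^{-1}[1]$, applied to
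series coefficient by coefficient. For $f\in K$ and $b\in B$, the numbers $\res([b]f)$
are the coefficients of the polar part of $f$. The numbers $\res([xb]^{-1}f)$ are
those of its regular part.

The first factor of $T$ that we need is
\[
\Y=1+\sum_{b\in B}[xb]^{-1}\,by=1+\sum_{n,\sigma}u^{-n}[\sigma]^{-1}y_{n,\sigma}.
\]
It is group-like by \eqref{e:gl}, and $\res([b]\Y)=by$. The second is $F=\ev(g)$,
where $\ev:V_R\to W_R$ sends $\sum v_b\,b$ to $\sum v_b\,[b]$.

For the third, let $S$ be the anti-automorphism of $V$ given by $x\mapsto-x$,
$y\mapsto-y$, $\sigma\mapsto\sigma^{-1}$. On $A$ it is the antipode of $\Delta$. Let
$w\mapsto\overline w$ be the anti-automorphism of $W$ given by
$\overline{y_{n,\sigma}}=(-1)^ny_{n,\sigma^{-1}}$. Then $S(w)\,y=y\,\overline w$ for
$w\in W$. Extend the bar to $W_R$ by $\overline u=-u$ and
$\overline{[\sigma]}=[\sigma]^{-1}$. It commutes with $\Delta_*$, as one sees on the
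letters. We put
\[
T=F\,\Y\,\overline F\ \in W_K .
\]

\begin{prop}\label{p:T}
The series $T$ is group-like for $\Delta_*$, and
\begin{equation}\label{e:polar}
\res([b]\,T)=\theta(by)\,E(y)\qquad(b\in B).
\end{equation}
The part of $T$ of length one, expanded in powers of $x$, is
\begin{equation}\label{e:Lam}
\Lambda=\sum_{\sigma}[\sigma]^{-1}\varphi_\sigma(u-x)\,\sigma y,\qquad\text{where}\quad
\varphi_\sigma(u)=\frac1u+\sum_{n\ge1}e_{n,\sigma}(-u)^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau$ be the $R$-algebra automorphism of $V_R$ given by $x\mapsto x-u$,
$\sigma\mapsto[\sigma]^{-1}\sigma$, $y\mapsto y$. It is well defined on series, being
homogeneous when $u$ is given weight one. It fixes each $x_\sigma$ and adds a scalar
to $x_0$, so it fixes every Lie monomial other than $x_0$. By (R1) it fixes
$\log\Phi$, and hence $g$. Next, $\ev(\tau b)$ is $1$ for $b\in\G$ and $0$ for the
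other $b\in B$. So $\ev\circ\,\tau=\tau\circ\pr$, and
\[
F=\ev(\tau g)=\tau(\Phi_*).
\]
By \eqref{e:div}, $\tau$ commutes with $\Delta_*$ on $W_R$. So $F$ is group-like by
(R2), and then so are $\overline F$ and $T$.

Write $g=\sum g_b\,b$. Since $\res([b]\Y)=by$ and $B$ is commutative,
\[
\res([b]\,T)=\sum_{b',b''}g_{b'}\;b'\,b\,S(b'')\,y\;\overline{g_{b''}}=g\,b\,S(g)\,y .
\]
Now $S(g)=\Phi^{-1}C_\Phi(-y)=g^{-1}E(y)$, and \eqref{e:polar} follows.

The three factors of $T$ have constant term $1$, so their parts of length one add.
The coefficients of $[\sigma]^{-1}\sigma y$ in these parts, for $F=\tau(\Phi_*)$, $\Y$
and $\overline F$, are respectively
\[
\sum_nc_{n,\sigma}(x-u)^{n-1},\qquad (u-x)^{-1},\qquad
\sum_n(-1)^nc_{n,\sigma^{-1}}(x-u)^{n-1}.
\]
This gives \eqref{e:Lam}.
\end{proof}

The next proposition is the key step.

\begin{prop}[Reduction]\label{p:red}
We have $T=D(y)+\theta(\Lambda)\,E(y)$.
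\end{prop}

\begin{proof}
For $b=1$, formula \eqref{e:polar} reads $\res T=yE(y)$. So the residue of the identity
$\Delta_*T=T\otimes T$ is
\[
\Delta_*\big(yE(y)\big)=\res(T\otimes T).
\]
Take the coefficient of the letter $by$ in the first tensor factor. On the left we get
$\delta_{b,1}D(y)$, because $y$ is primitive. On the right we get
$\res\big((T|by)\,T\big)$. By \eqref{e:Lam}, $(T|by)=[xb]^{-1}+r_b$ with $r_b\in R$.
Therefore
\begin{equation}\label{e:reg}
\res\big([xb]^{-1}T\big)=\delta_{b,1}D(y)-\res(r_bT).
\end{equation}

Let $M\subset W$ be the module of series that are homogeneous of length one. By
\eqref{e:polar}, $\res(rT)$ lies in $\theta(M)E(y)$ for every $r\in R$. So all the
coefficients of the polar part of $T-D(y)$ lie in $\theta(M)E(y)$. By \eqref{e:reg},
the same holds for its regular part. Hence $T=D(y)+\theta(\Lambda')E(y)$ for some
$\Lambda'\in W_K$ homogeneous of length one. Comparing the parts of length one gives
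$\Lambda'=\Lambda$.
\end{proof}

For $\Phi=\mathcal L$, one has $\varphi_1(u)=\pi\cot\pi u$, $yE(y)=\sin(\pi y)/\pi$ and
$D(y)=\cos\pi y$. For $\Phi=1$, one has $T=\Y$.

\section{Terms of length one}\label{s:one}

\begin{prop}\label{p:euler}
The numbers $e_{n,\sigma}$ depend only on $\lambda(\Phi)$.
\end{prop}

\begin{proof}
The coefficient of $y_{1,\sigma}\otimes y_{1,\nu}$ in $\Delta_*T=T\otimes T$ gives
\[
(T|y_{1,\sigma})(T|y_{1,\nu})-(T|y_{2,\sigma\nu})
=(T|y_{1,\sigma}y_{1,\nu})+(T|y_{1,\nu}y_{1,\sigma}).
\]
By \eqref{e:Lam}, the left side is
$[\sigma\nu]^{-1}(\varphi_\sigma\varphi_\nu+\varphi'_{\sigma\nu})$. We compute the right
side with Proposition~\ref{p:red}. The series $D(y)=1-\frac32e_{2,1}y^2+\cdots$
contributes $-3e_{2,1}\delta_{\sigma,1}\delta_{\nu,1}$. In $\theta(\Lambda)E(y)$, only
the letters of weight one of $\Lambda$ produce words of weight two and length two. They
contribute a $\kk$-linear combination of the
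$(T|y_{1,\gamma})=[\gamma]^{-1}\varphi_\gamma$. Taking the coefficient of
$[\sigma\nu]^{-1}$, we find
\[
\varphi_\sigma\varphi_\nu+\varphi'_{\sigma\nu}
=q\,\varphi_{\sigma\nu}-3e_{2,1}\delta_{\sigma,1}\delta_{\nu,1}
\]
for some $q\in\kk$. The terms in $u^{-1}$ show that $q=e_{1,\sigma}+e_{1,\nu}$. For
$n\ge2$ and $(n,\sigma,\nu)\ne(2,1,1)$, the terms in $u^{n-2}$ give
\begin{equation}\label{e:euler}
e_{n,\sigma}+e_{n,\nu}+(n-1)\,e_{n,\sigma\nu}
=\sum_{0<j<n}e_{j,\sigma}e_{n-j,\nu}-(e_{1,\sigma}+e_{1,\nu})\,e_{n-1,\sigma\nu}.
\end{equation}
The right side involves only weights less than $n$, so we can argue by induction on
$n$.

For $n=1$, the $e_{1,\sigma}$ vanish if $\sigma^2=1$, and are given by (R4) otherwise.

For $n=2$, the pair $(\sigma,1)$ determines $2e_{2,\sigma}+e_{2,1}$ for each
$\sigma\ne1$. It remains to find $e_{2,1}$. If $N\le2$, it equals $2\lambda(\Phi)$. If
$N\ge3$, then $\xi^2\neq1$, the pair $(\xi,\xi)$ determines $2e_{2,\xi}+e_{2,\xi^2}$, and
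\[
3e_{2,1}=2(2e_{2,\xi}+e_{2,1})+(2e_{2,\xi^2}+e_{2,1})-2(2e_{2,\xi}+e_{2,\xi^2}).
\]

For $n\ge3$, the pair $(1,1)$ determines $(n+1)e_{n,1}$, and the pair $(\sigma,1)$
determines $ne_{n,\sigma}+e_{n,1}$.
\end{proof}

For $\Phi=\mathcal L$ and $\sigma=\nu=1$, equation \eqref{e:euler} is Euler's recursion
for the even zeta values.

\section{Stability and transitivity}\label{s:trans}

\begin{prop}\label{p:cop}
For $\Phi\in\DMRD(\kk)$, the coproduct
$\Delta_\Phi=(\rho_\Phi\otimes\rho_\Phi)^{-1}\Delta_*\,\rho_\Phi$ depends only on
$\lambda(\Phi)$.
\end{prop}

\begin{proof}
Since $\Phi_*$ is group-like, \eqref{e:rho} gives
$\Delta_\Phi=(\theta\otimes\theta)^{-1}\Delta_*\theta$. So $\Delta_\Phi$ is an algebra
morphism for which $y$ is primitive and $U=\theta^{-1}(T)$ is group-like. By
\eqref{e:polar}, $\res([b]U)=byE(y)$. Applying $\Delta_\Phi$, we get
\[
\Delta_\Phi(by)=\res\big([b]\,U\otimes U\big)\,E(y\otimes1+1\otimes y)^{-1}.
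\]
By Proposition~\ref{p:red}, $U=D(y)+\Lambda E(y)$. By \eqref{e:E}, \eqref{e:Lam} and
Proposition~\ref{p:euler}, the series $E$, $D$ and $\Lambda$ depend only on
$\lambda(\Phi)$. The letters $by$ generate $W$ topologically, so the same is true of
$\Delta_\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, {\rm(ii)} and {\rm(iii)}]
Consider the subgroup
\[
\mathcal H=\{\Psi\in\mathcal D(\kk):\ \lambda(\Psi)=0,\ \
\Delta_*\rho_\Psi=(\rho_\Psi\otimes\rho_\Psi)\Delta_*\}
\]
of $\MT(\kk)$. If $\Psi\in\mathcal H$ and $\Phi\in\DMRD_\ell(\kk)$, then
$(\Psi\circledast\Phi)_*=\rho_\Psi(\Phi_*)$ is group-like. So $\mathcal H$ acts on
$\DMRD_\ell(\kk)$, and the action is free because it is a translation in a group.

Let $\Phi,\Phi'\in\DMRD_\ell(\kk)$, and let $\Psi\in\mathcal D(\kk)$ be the element with
$\Phi'=\Psi\circledast\Phi$. Then $\lambda(\Psi)=0$. Since $\Delta_\Phi=\Delta_{\Phi'}$,
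the map $\rho_\Psi=\rho_{\Phi'}\rho_\Phi^{-1}$ commutes with $\Delta_*$. So
$\Psi\in\mathcal H$, and the action is transitive.

In particular, $\DMRD_0(\kk)$ is the orbit of $1$, that is,
$\DMRD_0(\kk)=\mathcal H$. This holds for every $\kk$, so the closed subscheme
$\DMRD_0$ of $\MT$ is a subgroup scheme.
\end{proof}

\section{Rational points}\label{s:rat}

For a scalar $\mu$, let $h_\mu$ multiply the terms of weight $n$ by $\mu^n$. It
preserves (R1)--(R4). It multiplies $\lambda$ by $\mu^s$, where $s=2$ if $N\le2$ and
$s=1$ otherwise. Since $\lambda(\mathcal L)\ne0$, the set $\DMRD_1(\C)$ is not empty.

\begin{prop}\label{p:rat}
There is a point $\Phi_1\in\DMRD_1(\Q)$ all of whose terms have weight divisible
by~$s$.
\end{prop}

\begin{proof}
Order the words of $A$ by weight, and lexicographically within each weight. Call a
non-empty word $w$ \emph{leading} if $\DMRD_0(\C)$ contains an element
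\[
\Psi=1+cw+(\text{later words}),\qquad c\neq0 .
\]
Applying the $h_\mu$, we see that every $c\neq0$ then occurs. For such a $\Psi$ and any
$\Phi\in\MT(\C)$, we have $\Psi\circledast\Phi=\Phi+cw+(\text{later words})$.

Start from any point of $\DMRD_1(\C)$, and use these elements to cancel the
coefficients of the leading words one after another. Each coefficient changes finitely
many times. The limit is a point $\Phi_1\in\DMRD_1(\C)$ in which no leading word occurs.
There is only one such point. Indeed, by transitivity any other point is
$\Psi\circledast\Phi_1$ with $\Psi\neq1$ in $\DMRD_0(\C)$, and it differs from $\Phi_1$
at the first word of $\Psi-1$, which is leading.

The field automorphisms of $\C$ preserve $\DMRD_1(\C)$, and they preserve the vanishing
of a coefficient. So they fix $\Phi_1$, whose coefficients are therefore rational. If
$s=2$, the same argument shows that $h_{-1}$ fixes $\Phi_1$.
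\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, {\rm(i)}]
Let $\ell\in\kk$ and $\kk'=\kk[\mu]/(\mu^s-\ell)$, a ring that contains $\kk$. The series
$\Phi_\ell=h_\mu(\Phi_1)$ lies in $\DMRD_\ell(\kk')$. Its coefficients are rational
multiples of powers of $\mu^s=\ell$, so it lies in $\DMRD_\ell(\kk)$.
\end{proof}

\section{Consequences and conclusion}

The map $(\Psi,\ell)\mapsto\Psi\circledast\Phi_\ell$ is an isomorphism of schemes from
$\DMRD_0\times\mathbb A^1$ onto $\DMRD$. A pro-unipotent group over $\Q$ is isomorphic,
as a scheme, to its Lie algebra. So the algebra defined by the relations DMRD is a
polynomial algebra, as in \cite{R1}; for $N=1$ this is \'Ecalle's theorem. The closure
of the tangent space of $\DMRD_0$ under the Ihara bracket, which is the hard step of the
earlier proofs, is here a corollary of (ii). The equality $\DMRD_0(\kk)=\mathcal H$ is a
form of the stabiliser description of \cite{EF1}.

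The distribution relations entered only through three facts: they define a subgroup,
they are rational and homogeneous, and $\mathcal L$ satisfies them. The same proof
therefore gives Theorem~\ref{t:main} for the scheme defined by (R1), (R2) and (R4) alone.

\end{document}
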